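\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{recalledthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bnorm}[1]{\bigl\lVert\, #1\,\bigr\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dxi}{\,\mathrm{d}\xi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

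\begin{document}

\title[A Short Proof of the Kernel Cheeger Bounds]{A Short Proof of the Kernel Cheeger Bounds for Stable Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uhr and Getter bounded the local stability constant $C(F)$ of phase retrieval in a reproducing kernel Hilbert space in terms of a kernel Cheeger constant $\Ch_F$, from below over both scalar fields and from above over the reals. We prove each bound in one paragraph, without auxiliary lemmas, by reading $\Ch_F$ as the squared sine of an angle. The argument uses only the Pythagorean theorem and the Cauchy--Schwarz inequality. It also lowers the upper bound to its optimal value, so that in the real case $\Ch_F^{-1}-1\le C(F)^2\le \Ch_F^{-1}$. The same viewpoint shortens the comparison of kernel and graph Cheeger constants for semi-discrete wavelet frames.
\end{abstract}

\maketitle

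\noindent\textbf{\small Keywords:} {\small Phase Retrieval; Sign Retrieval; Cheeger Inequality; Reproducing Kernel Hilbert Spaces}

\noindent\textbf{\small 2020 Mathematics Subject Classification:} {\small 42C15; 46C05; 46E22; 94A12}

\section{Introduction}\label{sec: intro}

Many detectors, in diffraction imaging and elsewhere, register the magnitude of a wave but not its phase. \emph{Phase retrieval} asks whether the signal can be recovered from such data, and how strongly measurement errors are amplified in the process; see \cite{GKR} for a survey.

Let $\F\in\{\R,\C\}$ and $\T:=\{\alpha\in\F:|\alpha|=1\}$. We model the signals by a closed subspace $\Hcal$ of the $\F$-valued space $L^2(X)=L^2(X,\Sigma,\mu)$. A signal $0\ne F\in\Hcal$ is \emph{phase retrievable} if the only elements of $\Hcal$ with modulus $|F|$ are the multiples $\alpha F$, $\alpha\in\T$. Its \emph{local stability constant} $C(F)$ is the least $C$ for which
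\begin{equation}\label{eq: stability}
	\inf_{\alpha\in\T}\norm{F-\alpha G}_2\le C\,\bnorm{|F|-|G|}_2\qquad\text{for all } G\in\Hcal,
\end{equation}
with $C(F)=\infty$ if there is no such $C$.

If $\Hcal$ is the coefficient space of a discrete or continuous frame in infinite dimensions, then no single constant serves all signals \cite{CCD,AG}. One therefore looks for a property of the individual signal that governs $C(F)$. Grohs and Rathmair \cite{GR19,GR22} showed that, for the Gabor transform and suitable Sobolev-type norms, stability is controlled by the Cheeger constant of the spectrogram. Further developments include \cite{CDDL,Rathmair,APTW}, and $L^2$-stability at particular Gabor signals was recently proved in \cite{BDPRT}.

For a general reproducing kernel Hilbert space (RKHS), F\"uhr and Getter \cite{FG} introduced the \emph{kernel Cheeger constant} $\Ch_F\in[0,1]$, which we recall in Definition~\ref{def: Cheeger}. Their main result is the following. Throughout, $0^{-1}:=\infty$.

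\begin{recalledthm}[{F\"uhr--Getter \cite[Theorems 3.6 and 3.10]{FG}}]
	Let $\Hcal$ be an RKHS contained isometrically in $L^2(X)$, with $\mu$ $\sigma$-finite, and let $0\neq F\in\Hcal$.
	\begin{itemize}
		\item Over either field, if $F$ is phase retrievable, then $C(F)\ge\sqrt{\Ch_F^{-1}-1}$.
		\item Over $\R$, one has $C(F)\le 2\sqrt{\Ch_F^{-1}-1}+1$.
	\end{itemize}
\end{recalledthm}

We know of no proof of this theorem besides the original one, which rests on three lemmas \cite[Lemmas 3.4, 3.5 and 3.9]{FG} and an off-diagonal decomposition of a commutator. The proof given here needs none of these. It relates to earlier work as follows.

\begin{itemize}
	\item For the lower bound, we keep the test function of \cite{FG}, up to sign. We also use the observation made there that the commutator norm defining $\Ch_F$ is a distance to $\Hcal$. The saving comes from working only on the lighter side of each cut. This makes the optimal phase equal to $1$ and reduces the estimate to a single line.

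	\item For the upper bound, the argument is different. In \cite{FG}, an arbitrary competitor $G$ is first compared with a test function, and three estimates are then combined. We estimate $F-G$ directly: the measurement error is the distance from $F-G$ to a point on a line whose angle with $\Hcal$ is controlled by $\Ch_F$.

	\item Splitting the domain according to the sign of $FG$ is a standard device. It underlies the global Lipschitz bounds for finite real frames in \cite{BCMN,BW}. Cheng, Daubechies, Dym and Lu \cite[Theorem 2.7]{CDDL} combined a partition by signs with a graph Cheeger constant, and \cite{FG} follows them in this respect. The global counterpart of the theorem is the characterization of stable real phase retrieval by the absence of almost disjoint pairs \cite{FOPT}.
\end{itemize}

The results of this note are:

\begin{itemize}
	\item \textbf{A short proof, with the optimal upper bound:} Theorems~\ref{thm: lower} and~\ref{thm: upper} contain the theorem above. They hold in every closed subspace of $L^2(X)$, and in the real case they give
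	\[
	\Ch_F^{-1}-1\le C(F)^2\le\Ch_F^{-1}.
	\]
	The upper bound is attained for every value of $\Ch_F$ in $(0,1)$.

	\item \textbf{Comparison with the graph Cheeger constant:} Theorem~\ref{thm: graph} recovers \cite[Theorem 4.6]{FG} by computing one Fourier multiplier.
\end{itemize}

The appendix contains examples and an $L^p$-variant, neither of which is needed for these proofs. The injectivity results of \cite[Section 2]{FG} are a separate topic and are not treated here.

\section{The Kernel Cheeger Constant as an Angle}\label{sec: angle}

Let $(X,\Sigma,\mu)$ be any measure space, let $\Hcal\subset L^2(X)$ be a closed subspace, and fix $0\ne F\in\Hcal$. Write $K$ for the orthogonal projection onto $\Hcal$, and put $K^\perp:=\id-K$. When $\Hcal$ is an RKHS, $K$ is the integral operator of the reproducing kernel. For $S\in\Sigma$, let $P_S$ denote multiplication by $\mathds{1}_S$. We call $S$ \emph{light} if $\norm{P_SF}_2^2\le\frac12\norm{F}_2^2$.

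\begin{definition}[{\cite[Definition 3.1]{FG}}]\label{def: Cheeger}
	The kernel Cheeger constant of $F$ is
	\[
	\Ch_F:=\inf\biggl\{\frac{\norm{[K,P_S]F}_2^2}{\norm{P_SF}_2^2}\;:\; S\text{ light},\ P_SF\neq0\biggr\},
	\]
	where the infimum of the empty set is taken to be $1$.
\end{definition}

Since $KF=F$, we have $[K,P_S]F=KP_SF-P_SF=-K^\perp P_SF$. Hence $\Ch_F$ is the largest $c\in[0,1]$ such that
\begin{equation}\label{eq: angle}
	\norm{K^\perp P_SF}_2^2\ge c\,\norm{P_SF}_2^2\qquad\text{for all light } S.
\end{equation}
Both proofs use the function $F-2P_SF$. It arises from $F$ by changing the sign on $S$, so it has the same modulus as $F$. For the lower bound, we project it onto $\Hcal$.

\begin{theorem}\label{thm: lower}
	Over either field, $C(F)\ge\sqrt{\Ch_F^{-1}-1}$.
\end{theorem}

\begin{proof}
	We may assume that $C:=C(F)$ is finite. Let $S$ be light, and put $U:=P_SF$ and $G:=F-2KU\in\Hcal$. Since $\ip{F,KU}=\ip{F,U}=\norm{U}_2^2$, we have
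	\[
	\ip{F,G}=\norm{F}_2^2-2\norm{U}_2^2\ge0,
	\]
	so $\norm{F-\alpha G}_2$ is smallest at $\alpha=1$. Now \eqref{eq: stability} and $|F|=|F-2U|$ give
	\[
	2\norm{KU}_2=\norm{F-G}_2\le C\,\bnorm{|F-2U|-|G|}_2\le C\,\norm{F-2U-G}_2=2C\,\norm{K^\perp U}_2.
	\]
	By the Pythagorean theorem, $\norm{U}_2^2\le(1+C^2)\norm{K^\perp U}_2^2$. Thus \eqref{eq: angle} holds with $c=(1+C^2)^{-1}$, and so $\Ch_F^{-1}\le1+C^2$.
\end{proof}

For the upper bound, we change the sign of $F$ wherever it disagrees with that of the competitor.

\begin{theorem}\label{thm: upper}
	If $\F=\R$, then $C(F)\le\Ch_F^{-1/2}$.
\end{theorem}

\begin{proof}
	Write $c:=\Ch_F$, and let $G\in\Hcal$. The sets $\{FG<0\}$ and $\{FG>0\}$ are disjoint, so one of them is light. As \eqref{eq: stability} is unaffected by passing from $G$ to $-G$, we may assume that $S:=\{FG<0\}$ is light. Put $U:=P_SF$ and $D:=F-G\in\Hcal$. Since $|F-2U|=|F|$ and $(F-2U)G\ge0$, we have pointwise
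	\begin{equation}\label{eq: sign flip}
		\bigl||F|-|G|\bigr|=|F-2U-G|=|D-2U|.
	\end{equation}
	By \eqref{eq: angle}, $\norm{KU}_2^2\le(1-c)\norm{U}_2^2$, and hence $\ip{D,U}=\ip{D,KU}\le\sqrt{1-c}\,\norm{D}_2\norm{U}_2$. Therefore
	\begin{align*}
		\bnorm{|F|-|G|}_2^2&\ge\norm{D}_2^2-4\sqrt{1-c}\,\norm{D}_2\norm{U}_2+4\norm{U}_2^2\\
		&=c\,\norm{D}_2^2+\bigl(\sqrt{1-c}\,\norm{D}_2-2\norm{U}_2\bigr)^2\;\ge\; c\,\norm{F-G}_2^2.\qedhere
	\end{align*}
\end{proof}

This proves the theorem of F\"uhr and Getter. Indeed, its first part is contained in Theorem~\ref{thm: lower}. Its second part follows from Theorem~\ref{thm: upper}, because $t:=\sqrt{\Ch_F^{-1}-1}$ satisfies $\Ch_F^{-1/2}=\sqrt{1+t^2}\le 2t+1$.

\begin{remark}
	Write $\Ch_F=\sin^2\theta$ with $\theta\in[0,\pi/2]$. By \eqref{eq: angle}, $\theta$ is the infimum of the angles between $\Hcal$ and the nonzero light pieces $P_SF$ of the signal. In the real case, the two theorems read
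	\[
	\cot\theta\le C(F)\le\frac1{\sin\theta}.
	\]
	The last display in the proof of Theorem~\ref{thm: upper} is a fact of plane geometry: if a line through the origin makes an angle of at least $\theta$ with the line $\R D$, then its distance from $D$ is at least $\norm{D}_2\sin\theta$.
\end{remark}

\begin{remark}
	Equality can occur in both theorems, and over $\C$ a positive Cheeger constant does not imply stability; see Example~\ref{ex: sharp}. An extension beyond Hilbert spaces is suggested in \cite[Remark 3.11]{FG}. Proposition~\ref{prop: Lp} provides one for arbitrary subspaces of $L^p$, at the price of weaker constants.
\end{remark}

\section{Graph Cheeger Constants in the (Semi-)Discrete Setting}\label{sec: graph}

Let $A$ be a second-countable locally compact abelian group, and let $(\psi_\lambda)_{\lambda\in\Lambda}\subset L^2(A)$ be a countable family of $\F$-valued filters with $\sum_{\lambda}|\widehat{\psi}_\lambda|^2=1$ almost everywhere. Put $\psi_\lambda^*(x):=\overline{\psi_\lambda(-x)}$. By the Plancherel theorem, the wavelet transform
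\[
W:L^2(A)\to L^2(A\times\Lambda),\qquad Wf(x,\lambda):=(f*\psi_\lambda^*)(x),
\]
is an isometry, where $\Lambda$ carries counting measure. We apply Section~\ref{sec: angle} to its range $\Hcal$, for which $K=WW^*$.

A signal $0\neq f\in L^2(A)$ determines the weights
\[
w_\lambda:=\int_{\widehat A}|\widehat f|^2|\widehat\psi_\lambda|^2\dxi,\qquad
w_{\lambda,\lambda'}:=\int_{\widehat A}|\widehat f|^2|\widehat\psi_\lambda|^2|\widehat\psi_{\lambda'}|^2\dxi,
\]
and thereby a weighted graph $\Gamma(f)$ on the vertex set $V:=\{\lambda\in\Lambda:w_\lambda>0\}$.

\begin{definition}[{\cite[Definition 4.1]{FG}}]\label{def: graph}
	The graph Cheeger constant of $\Gamma(f)$ is
	\[
	\Ch_{\Gamma(f)}:=\inf\biggl\{\frac{\sum_{\lambda\in S}\sum_{\lambda'\in V\setminus S}w_{\lambda,\lambda'}}{\sum_{\lambda\in S}w_\lambda}\;:\;\emptyset\neq S\subset V,\ \sum_{\lambda\in S}w_\lambda\le\tfrac12\norm{f}_2^2\biggr\},
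	\]
	where the infimum of the empty set is again $1$.
\end{definition}

\begin{theorem}\label{thm: graph}
	Over either field, $\Ch_{Wf}\le\Ch_{\Gamma(f)}$. Consequently, $C(Wf)\ge\sqrt{\Ch_{\Gamma(f)}^{-1}-1}$.
\end{theorem}

\begin{proof}
	Let $S$ be as in Definition~\ref{def: graph}. Put $U:=P_{A\times S}Wf$ and, as in \cite{FG}, $H_S:=\sum_{\lambda\in S}|\widehat\psi_\lambda|^2$. Then
	\[
	\norm{U}_2^2=\int_{\widehat A}H_S|\widehat f|^2\dxi=\sum_{\lambda\in S}w_\lambda,
	\]
	so $A\times S$ is light for $Wf$. For every $g\in L^2(A)$, the Plancherel theorem gives $\ip{U,Wg}=\int_{\widehat A}H_S\widehat f\,\overline{\widehat g}\dxi$. Hence $W^*U$ has Fourier transform $H_S\widehat f$. (If $\F=\R$, then $H_S$ is even, so this is the transform of a real function.) Since $\norm{KU}_2=\norm{W^*U}_2$, we obtain
	\[
	\norm{K^\perp U}_2^2=\norm{U}_2^2-\norm{W^*U}_2^2=\int_{\widehat A}H_S(1-H_S)|\widehat f|^2\dxi=\sum_{\lambda\in S}\sum_{\lambda'\in\Lambda\setminus S}w_{\lambda,\lambda'}.
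	\]
	The terms with $\lambda'\notin V$ vanish, because $w_{\lambda,\lambda'}\le w_{\lambda'}$. By \eqref{eq: angle}, every quotient in Definition~\ref{def: graph} is therefore at least $\Ch_{Wf}$. The second claim now follows from Theorem~\ref{thm: lower}.
\end{proof}

\section{Appendix}\label{sec: app}

We first supply the examples announced in Section~\ref{sec: angle}. In each of them $X$ is finite and $\mu$ is counting measure, so $\Hcal$ is an RKHS.

\begin{example}\label{ex: sharp}
	(a) \emph{Equality in Theorem~\ref{thm: lower}.} Let $F=(1,1)$ and $\Hcal=\F F\subset\F^2$. Then $\Ch_F=\frac12$. For $G=zF$, both norms in \eqref{eq: stability} equal $\bigl|1-|z|\bigr|\,\norm{F}_2$ once the phase is optimized, so $C(F)=1$.

	(b) \emph{Equality in Theorem~\ref{thm: upper}.} Given $c\in(0,1)$, put $\varepsilon:=\sqrt{(1-c)/2}$ and
	\[
	F:=(\varepsilon,1,0),\qquad v:=\bigl(\sqrt c,\,-\varepsilon\sqrt c,\,\sqrt{1-c-c\varepsilon^2}\bigr),\qquad \Hcal:=v^\perp\subset\R^3.
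	\]
	Then $\norm{v}_2=1$ and $F\in\Hcal$. The only nonzero light piece of $F$ is $U=(\varepsilon,0,0)$. It satisfies $\norm{K^\perp U}_2^2=\ip{U,v}^2=c\varepsilon^2$, so $\Ch_F=c$. For $G:=F-\frac{2}{1-c}KU$, we find $\ip{F,G}=\varepsilon^2>0$ and
	\[
	\norm{F-G}_2^2=\frac{4\varepsilon^2}{1-c},\qquad\bnorm{|F|-|G|}_2^2\le\norm{F-2U-G}_2^2=\frac{4c\varepsilon^2}{1-c}.
	\]
	Hence $C(F)^2\ge 1/c$.

	(c) \emph{No upper bound over $\C$.} Let $\Hcal=\{z\in\C^3:z_1+z_2+z_3=0\}$ and $F=(1,1,-2)$. The nonzero light pieces are $(1,0,0)$, $(0,1,0)$ and $(1,1,0)$, which gives $\Ch_F=\frac13$. The equality case of the triangle inequality shows that $F$ is phase retrievable. However, for $t>0$ the signal $G_t:=F+it(1,-1,0)\in\Hcal$ satisfies
	\[
	\inf_{\alpha\in\T}\norm{F-\alpha G_t}_2=\sqrt2\,t,\qquad\bnorm{|F|-|G_t|}_2=\sqrt2\,\bigl(\sqrt{1+t^2}-1\bigr).
	\]
	Letting $t\to0$ yields $C(F)=\infty$.
\end{example}

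Finally, we replace orthogonality by the triangle inequality. Let $1\le p<\infty$, let $\Bcal$ be a linear subspace of $L^p(X)$, and let $0\neq F\in\Bcal$. Define $C_p(F)$ by \eqref{eq: stability} with $\Bcal$ and $\norm{\cdot}_p$ in place of $\Hcal$ and $\norm{\cdot}_2$. Call $S$ light if $\norm{P_SF}_p^p\le\frac12\norm{F}_p^p$, and let $\delta$ be the largest number in $[0,1]$ such that $\dist(P_SF,\Bcal)\ge\delta\norm{P_SF}_p$ for all light $S$. In the setting of Section~\ref{sec: angle}, $\delta=\Ch_F^{1/2}$.

\begin{proposition}\label{prop: Lp}
	If $\F=\R$, then $\delta^{-1}-1\le C_p(F)\le\delta^{-1}+1$. If $\F=\C$, then $C_p(F)\ge(\sqrt2\,\delta)^{-1}-1$.
\end{proposition}

\begin{proof}
	For the lower bounds, we may assume $C_p(F)<\infty$. Put $\kappa:=\min_{\alpha\in\T}\max\{|1+\alpha|,|1-\alpha|\}$, which is $2$ over $\R$ and $\sqrt2$ over $\C$. Let $S$ be light and $U:=P_SF$. For every $\alpha\in\T$,
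	\[
	\norm{F-\alpha(F-2U)}_p=\norm{(1+\alpha)P_SF+(1-\alpha)P_{S^c}F}_p\ge\kappa\norm{U}_p.
	\]
	Given $B\in\Bcal$, the signal $G:=F-2B$ lies at distance $2\norm{U-B}_p$ from $F-2U$. Therefore
	\[
	\kappa\norm{U}_p-2\norm{U-B}_p\le\inf_{\alpha\in\T}\norm{F-\alpha G}_p\le2C_p(F)\norm{U-B}_p.
	\]
	Taking the infimum over $B$ shows that $\delta\ge\kappa/(2C_p(F)+2)$.

	For the upper bound, let $\F=\R$, $\delta>0$ and $G\in\Bcal$. Choose the sign of $G$ and define $U$ and $D\in\Bcal$ as in the proof of Theorem~\ref{thm: upper}. Then $\norm{D-2U}_p\ge2\delta\norm{U}_p$, and \eqref{eq: sign flip} yields
	\[
	\norm{F-G}_p\le\norm{D-2U}_p+2\norm{U}_p\le(1+\delta^{-1})\,\bnorm{|F|-|G|}_p.\qedhere
	\]
\end{proof}

\end{document}
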